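\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Gc}{\Gamma_c}
\newcommand{\cO}{{\cal O}}

\begin{document}

\title{Radiative leptonic decays of $B$ mesons at asymptotically large photon energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-energy limit of the $B^+\to\gamma\ell^+\nu$ form factors, including their normalization. At leading power they are known through three loops, but only as a convolution with the nonperturbative light-cone wave function of the $B$ meson. We show that for $E_\gamma\to\infty$ Sudakov suppression moves this convolution to a saddle point at short distances, where the operator product expansion fixes the wave function. The form factors then depend on no hadronic quantity other than $f_B$ and $m_B$. They fall like $E_\gamma^{-1-\kappa}$ times a power of $\ln E_\gamma$, with $\kappa=(2C_F/\beta_0)\ln(2-e^{-\beta_0/2C_F})$. We compute the coefficient, its first correction in $\alpha_s$ and the leading hadron-dependent term. As applications we obtain the asymptotic wave function, its inverse moment $\lambda_B(\mu)$ and the photon spectrum. The limit is approached very slowly and is not a numerical prediction at the physical $b$ quark mass.
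\end{abstract}

\maketitle

\section{Introduction}

The decay $B^+\to\gamma\ell^+\nu$ with an energetic photon is the simplest probe of the light-cone structure of a heavy meson. It has long served as a testing ground for QCD factorization \cite{KPY,DGS,LPW,BHLN,BR}, and it is under experimental study \cite{Belle,LHCb}.

The amplitude involves two form factors $f_V(E)$ and $f_A(E)$, where $E$ is the photon energy in the meson rest frame. Korchemsky, Pirjol and Yan \cite{KPY}, whose normalization we follow, found that for $E\gg\Lambda_{QCD}$ the two are equal and are given by a convolution with the light-cone wave function. They also resummed the Sudakov logarithms. In the form established in \cite{DGS,LPW,BHLN}, the leading power is
\beq\label{fact}
f_V=f_A=Q_q\frac{f_Bm_B}{2E}R(E)\,,\qquad
R(E)=H(E,\mu)\int_0^\infty\frac{d\omega}{\omega}J(2E\omega,\mu)\,\phi_+(\omega,\mu)\,.
\eeq
Here $Q_q$ is the spectator charge, $H$ and $J$ are the hard and jet functions, and $\phi_+$ is the wave function. At tree level $R$ is the inverse moment $1/\lambda_B$ of $\phi_+$.

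The perturbative ingredients of (\ref{fact}) have since been extended to two loops \cite{BJM,LiuN,GNW} and recently to three loops \cite{Fael,JSWW,Huang,LTW}. In all these results $R$ remains a functional of an unknown function. The situation is better for the $\gamma^*\gamma\pi$ form factor, on which \cite{KPY} was modelled. There evolution erases the details of the wave function, and the asymptotic limit is fixed by $f_\pi$ \cite{BL}.

To our knowledge no counterpart of this limit has been found for the $B$ meson. The evolution kernel has no dominant eigenfunction, and the usual solution develops a pole when the integrated cusp anomalous dimension reaches one \cite{LN}. The closest earlier work is that of Feldmann, Lange and Wang \cite{FLW}. Using the one-loop kernel, they resummed the short-distance part of the wave function and showed that the pole is then absent. At scales of a few GeV they found this part to be a small fraction of $1/\lambda_B$. They did not evaluate the limit of large scales.

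In this paper we show that the short-distance part eventually accounts for the whole form factor. For $E\to\infty$ at fixed $x_\gamma=2E/m_b$ we find
\beq\label{law}
R(E)=\frac{\cal N}{\Lambda}\left(\frac{2E}{\Lambda}\right)^{-\kappa}{\cal L}^{\,p}
\left[1+\cO\left(\frac{\ln^2{\cal L}}{\cal L}\right)\right],\qquad
{\cal L}=\ln\frac{4E^2}{\Lambda^2}\,,
\eeq
where $\Lambda$ is the $\overline{\rm MS}$ scale parameter and $\kappa$, $p$ and ${\cal N}$ are pure numbers, given in (\ref{kappa}) and (\ref{norm}). For four light flavors $\kappa=0.2147$, $p=0.790$ and ${\cal N}=0.113$. A sharper version, with relative error $\cO(\alpha_s^2)$, is given in (\ref{main}).

The mechanism, a saddle point driven to short distances by a Sudakov factor, is borrowed from the Drell-Yan process at zero transverse momentum \cite{PP,CSS} and from fixed-angle scattering \cite{Mueller,BS}. Our inputs are the factorization formula (\ref{fact}), its renormalization group equations, and three properties of the wave function stated in Sec.~II. No model and no positivity assumption is used.

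In Sec.~II we solve the evolution equation at short distances, keeping the nondiagonal terms which appear beyond one loop. The resummed form factor is written as a one-dimensional integral in Sec.~III, and this integral is evaluated in Sec.~IV. Sec.~V contains the applications and a discussion of how slowly the limit sets in. The integrals needed along the way are computed in an Appendix.

\section{Light-cone wave function at short distances}

The wave function is defined in the heavy quark effective theory by \cite{GN}
\beq
\langle0|\bar q(zn)[zn,0]\,n\!\!\!/\,\gamma_5h_v(0)|\bar B\rangle
=iF(\mu)\int_0^\infty d\omega\,e^{-i\omega z}\phi_+(\omega,\mu)\,,
\eeq
with $n^2=0$, $n\cdot v=1$, and $F(\mu)$ the static decay constant. Its non-negative moments diverge beyond tree level \cite{LN,BIK}. We therefore work with the Bessel transform \cite{BFWY,BM}
\beq\label{dual}
\eta(s,\mu)=\int_0^\infty d\omega\,\frac{{\rm J}_1(2\sqrt{\omega s})}{\sqrt{\omega s}}\,\phi_+(\omega,\mu)\,.
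\eeq
Small $s$ corresponds to short distances. At tree level the moments $\langle\omega^0\rangle=1$ and $\langle\omega\rangle=4\bar\Lambda/3$, with $\bar\Lambda=m_B-m_b$, give $\eta=1-\frac23\bar\Lambda s+\cdots$.

We trade $s$ for the momentum scale $\nu=e^{-2\gamma_E}/s$ and use the variables
\beq
t=\ln\frac\mu\Lambda\,,\qquad y=\ln\frac\nu\Lambda\,.
\eeq
The parameter $\Lambda$ is normalized in the standard way,
\beq\label{coupling}
a(t)\equiv\frac{\alpha_s}{4\pi}=\frac1{2\beta_0t}-\frac{\beta_1\ln2t}{4\beta_0^3t^2}+\cO\left(\frac{\ln^2t}{t^3}\right),
\eeq
with $\beta_0=11-\frac23n_f$ and $\beta_1=102-\frac{38}3n_f$. We fix a reference scale $\mu_0$, with logarithm $t_0$, high enough that $a(t)$ is small for $t\ge t_0$.

The evolution equation reads \cite{BJM}
\beq\label{rge}
\partial_t\eta(y,t)=-\big[\Gc(t)(t-y)+\gamma_\eta(t)\big]\eta(y,t)+\int_0^\infty dz\,{\cal K}(z,t)\,\eta(y+z,t)\,.
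\eeq
The cusp anomalous dimension is $\Gc=\Gamma_0a+\Gamma_1a^2+\cdots$, with $\Gamma_0=4C_F$ and $\Gamma_1/\Gamma_0=\frac{67}3-\pi^2-\frac{10}9n_f$. The local term is $\gamma_\eta=-2C_Fa+\cdots$; its two-loop coefficient is given in Eqs.~(4) and (27)--(29) of \cite{BJM}. The nondiagonal term starts at two loops. With $x=e^{-z}$,
\beq\label{kernel}
{\cal K}=4C_Fa^2\frac{x^2h(x)}{1-x}+\cO(a^3)\,,\qquad
h(x)=\ln x\left[\beta_0+2C_F\left(\ln x-\frac{1+x}x\ln(1-x)-\frac32\right)\right].
\eeq
The anomalous dimensions may be kept to any fixed order. We shall use the following three properties.

(i) The nondiagonal term obeys
\beq\label{kbound}
\int_0^\infty dz\,e^{3z/2}\,|{\cal K}(z,t)|\le{\rm const}\cdot a^2(t)\,.
\eeq
At two loops this follows from (\ref{kernel}). The three-loop term has the same form, with $h$ replaced by a combination of logarithms and polylogarithms which vanishes at $x=1$ \cite{LTW}. We assume (\ref{kbound}) for whatever higher terms are kept; they do not enter our explicit results.

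(ii) For $y\ge t\ge t_0$ the operator product expansion holds, with the usual estimate of the remainder,
\beq\label{ope}
\eta(y,t)=C\big(t-y,a(t)\big)+\cO\big(a^2(t)(1+y-t)^4\big)\,.
\eeq
The remainder includes the power corrections in $\Lambda/\nu$. The coefficient is \cite{LeeN,FLW}
\beq\label{C}
C(L,a)=1+aC_F\left(-2L^2+2L-2-\frac{\pi^2}{12}\right).
\eeq

(iii) The function $\eta(y,t_0)$ is bounded for $y\le t_0$. This is all that we need to know about long distances. Since $|{\rm J}_1(x)|\le\min(x/2,x^{-1/2})$, it holds for any locally integrable $\phi_+(\omega,\mu_0)$ which falls like $1/\omega$ up to logarithms.

Properties (i) and (ii) determine $\eta(y,t_0)$ at large $y$. To write the result we define
\begin{align}
g(t_1,t_2)&=\int_{t_1}^{t_2}dt\,\Gc(t)\,,&
G(y)&=\int_{t_0}^ydt\,\Gc(t)(y-t)\,,\nonumber\\
k(n,t)&=\int_0^\infty dz\,e^{-nz}{\cal K}(z,t)\,,&
P(n,y)&=\int_{t_0}^ydt\,k\big(n+g(t,y),t\big)\,.
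\end{align}
The integral $\int^\infty a^2dt$ converges. By (\ref{kbound}), $P$ and each of its $n$-derivatives are therefore bounded uniformly in $y\ge t_0$ and ${\rm Re}\,n\ge-1$. Splitting the range of integration gives the composition rule
\beq\label{comp}
P(n,t_2)=P\big(n+g(t_1,t_2),t_1\big)+\int_{t_1}^{t_2}dt\,k\big(n+g(t,t_2),t\big)\,.
\eeq

Fix $y>t_0$. For $y'\ge y\ge t$ substitute
\beq
\eta(y',t)=\exp\left\{-\int_t^ydt'\,\big[\Gc(t')(y'-t')-\gamma_\eta(t')\big]\right\}\xi(y',t)
\eeq
into (\ref{rge}). This leaves a pure convolution equation,
\beq
\partial_t\xi(y',t)=\int_0^\infty dz\,{\cal K}(z,t)\,e^{-zg(t,y)}\,\xi(y'+z,t)\,,\qquad
\xi(y',y)=\eta(y',y)\,.
\eeq
Convolutions commute, so the solution is
\beq
\xi(y,t_0)=\int_0^\infty dz\,U(z)\,\eta(y+z,y)\,,
\eeq
where $U$ is the convolution exponential of $-\int_{t_0}^ydt\,{\cal K}(z,t)e^{-zg(t,y)}$. It is the only solution with $\eta$ of polynomial growth in $y'$, because on such functions the integrated form of (\ref{rge}) is a Volterra equation in $t$ with a bounded kernel.

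The Laplace transform of $U$ is $e^{-P(n,y)}$. Estimating the exponential series term by term with (\ref{kbound}) shows that $\int dz\,e^z|U(z)|$ is bounded uniformly in $y$. We may thus insert (\ref{ope}) under the integral, together with its remainder, and obtain
\beq\label{etasol}
\eta(y,t_0)=\exp\left\{-G(y)+\int_{t_0}^y\gamma_\eta\,dt\right\}
\left[C\big(\partial_n,a(y)\big)e^{-P(n,y)}\Big|_{n=0}+\cO\big(a^2(y)\big)\right].
\eeq
For ${\cal K}=0$ this is the resummed short-distance wave function of \cite{FLW}.

\section{Leading twist form factors}

The energy enters through the logarithms of the hard scale $2E$ and of the jet scale $\sqrt{2E\nu}$,
\beq
T=\ln\frac{2E}\Lambda\,,\qquad\tau=\frac{T+y}2\,.
\eeq
After the transformation (\ref{dual}), the factorization formula at $\mu=\mu_0$ becomes \cite{BFWY,LiuN}
\beq\label{dualfact}
R(E)=\frac{e^{-2\gamma_E}}\Lambda\,H(E,t_0)\int_{2t_0-T}^\infty dy\,e^{-y}\,j(y,t_0)\,\eta(y,t_0)\,,
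\eeq
where $j$ is the transformed jet function. The lower limit is $\tau=t_0$. Below it the struck quark has a hadronic virtuality, and that region belongs to the power corrections \cite{BK}.

The hard function includes the conversion of $F(\mu)$ into $f_B$. It satisfies $\partial_t\ln H=\Gc(t)(T-t)+\gamma_\eta-\gamma'$, where $\gamma'=\cO(a^2)$ is given in Eq.~(45) of \cite{LiuN}. Hence
\beq\label{Hsol}
H(E,t_0)=H_0\exp\left\{-G(T)-\int_{t_0}^T(\gamma_\eta-\gamma')\,dt\right\},
\eeq
with $H_0=H(E,\mu=2E)=1+a(T)c_H+\cO(a^2)$ and \cite{BR}
\beq\label{cH}
c_H=-C_F\left[\frac{x_\gamma\ln x_\gamma}{1-x_\gamma}+2\,{\rm Li}_2(1-x_\gamma)+4+\frac{\pi^2}{12}\right].
\eeq

For the resummed jet function we take the solution in Eq.~(56) of \cite{LiuN}, matched at the jet scale. In our notation it is
\beq\label{jsol}
j(y,t_0)=\exp\left\{2G(\tau)-\int_{t_0}^\tau\gamma'\,dt\right\}\hat J\big(\partial_n,a(\tau)\big)e^{P(n-1,\tau)}\Big|_{n=0}\,.
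\eeq
The matching coefficient
\beq
\hat J(L,a)=1+aC_F\left(L^2-1-\frac{\pi^2}6\right)+\cO(a^2)
\eeq
is a polynomial in $L$ at any fixed order.

Multiplying (\ref{etasol}), (\ref{Hsol}) and (\ref{jsol}), we find that the region $y\ge t_0$ contributes
\beq\label{master}
R_>=\frac{e^{-2\gamma_E}}\Lambda\,H_0\int_{t_0}^\infty dy\,A(y)\,W(y)\,e^{-\Phi(y)}\,,
\eeq
where
\begin{align}
\Phi(y)&=y+G(T)-2G(\tau)+G(y)\,,\label{Phi}\\
A(y)&=\exp\left\{-\int_y^T\gamma_\eta\,dt+\int_\tau^T\gamma'\,dt\right\},\\
W(y)&=\Big[\hat J\big(\partial_n,a(\tau)\big)e^{P(n-1,\tau)}\Big]_{n=0}
\Big[C\big(\partial_n,a(y)\big)e^{-P(n,y)}+\cO\big(a^2(y)\big)\Big]_{n=0}\,.\label{W}
\end{align}
The factor $W$ is uniformly bounded, and $A$ grows at most like a power of $T$. Since $G''=\Gc$, the second difference in (\ref{Phi}) is non-negative and independent of $t_0$. For $y\le T$ it equals
\beq\label{tent}
G(T)-2G(\tau)+G(y)=\int_y^Tdt\,\Gc(t)\min(t-y,\,T-t)\,.
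\eeq
With a one-loop coupling, and $\nu$ replaced by the spectator momentum $k_+$, this is the Sudakov exponent of \cite{KPY}. There it multiplied a wave function concentrated at hadronic momenta. In (\ref{master}) it is integrated against the true short-distance wave function.

\section{Sudakov effects at large energy}

Two effects compete in $\Phi$. The term $y$ comes from the measure $ds$ and favors long distances. The Sudakov exponent favors short distances. We first locate the region where they balance and then evaluate its contribution.

\subsection{The dominant region}

Introduce the constants
\beq
c=\frac{2C_F}{\beta_0}\,,\qquad r=e^{-1/c}\,,\qquad b=\frac{\beta_1}{\beta_0^2}\,,\qquad d=\frac{\Gamma_1}{\Gamma_0\beta_0}\,.
\eeq
From (\ref{coupling}), $\Gc=c/t+c(d-b\ln2t)/(2t^2)+\cO(\ln^2t/t^3)$. Integrating twice gives, up to a linear function of $t$ which drops out of $\Phi$,
\beq\label{Gexp}
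G(t)=c\,t\ln t+G_1(t)+\cO\left(\frac{\ln^2t}t\right),\qquad
G_1(t)=\frac c2\left[(b-d)\ln t+\frac b2\ln^22t\right].
\eeq

Consider first $t_0\le y\le T$ and set $u=y/T$. The terms $T\ln T$ cancel in $\Phi$, and uniformly in this range
\beq\label{f}
\Phi=Tf(u)+\cO(\ln^2T)\,,\qquad
f(u)=u+c\left[u\ln u-(1+u)\ln\frac{1+u}2\right].
\eeq
The derivatives are
\beq
f'(u)=1+c\ln\frac{2u}{1+u}\,,\qquad f''(u)=\frac c{u(1+u)}>0\,.
\eeq
Thus $f$ has a single minimum, which lies inside the interval, at $u_*=r/(2-r)$. Its value there is
\beq\label{kappa}
\kappa=f(u_*)=c\ln(2-r)=\frac{2C_F}{\beta_0}\ln\left(2-e^{-\beta_0/2C_F}\right).
\eeq
This is strictly smaller than both endpoint values $f(0)=c\ln2$ and $f(1)=1$. Outside any fixed neighborhood of $u_*$ the integrand is smaller than $e^{-\kappa T}$ by a power of $E$.

For $y\ge T$ we have $\Phi\ge y$ and $A$ is bounded, so this region contributes $\cO(e^{-T})$ to $\Lambda R$.

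There remains the nonperturbative region $2t_0-T\le y\le t_0$. By property (iii) and Eqs.~(\ref{Hsol}) and (\ref{jsol}), the integrand of (\ref{dualfact}), including $H$, is bounded there by a power of $T$ times $\exp[-y-G(T)+2G(\tau)]$. This exponent is convex in $y$, so it is largest at an endpoint. The combination $-y+2G(\tau)$ equals $T-2t_0$ at the lower endpoint and grows like $cT\ln T$ at the upper one, which therefore wins. The interval is shorter than $T$, and (\ref{Gexp}) gives
\beq\label{np}
\Lambda\,|R-R_>|\le\exp\big[-cT\ln2+\cO(\ln^2T)\big]\,.
\eeq

Since $\kappa<\min(c\ln2,1)$, the form factor is given by an arbitrarily small neighborhood of $u_*$, up to corrections suppressed by a power of $E$. In this neighborhood $\nu$ grows like a positive power of $E$, and all three scales of the problem are perturbative.

\subsection{Evaluation at the saddle point}

Differentiating (\ref{Phi}) gives
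\beq
\Phi'(y)=1-g(y,\tau)\,,\qquad\Phi''(y)=\Gc(y)-\tfrac12\Gc(\tau)\,.
\eeq
The minimum $y_*=u_*T+\cO(\ln T)$ therefore corresponds to the scale $\nu_*$ defined by
\beq\label{saddle}
\int_{\nu_*}^{\mu_*}\frac{d\mu}\mu\,\Gc\big(\alpha_s(\mu)\big)=1\,,\qquad\mu_*=\sqrt{2E\nu_*}\,.
\eeq
We write $a_s=a(y_*)$ and $a_j=a(\tau_*)$ for the couplings at $\nu_*$ and $\mu_*$. Eq.~(\ref{saddle}) implies $a_j=r\,a_s[1+\cO(a_s)]$.

Near $u_*$ the $m$th derivative of $\Phi$ is $\cO(T^{1-m})$ for $m\ge2$. The $m$th derivatives of $A/A(y_*)$ and of the explicit part of $W$ are $\cO(T^{-m})$. Laplace's method then applies, with $y-y_*=\cO(\sqrt T)$, and yields an expansion in $1/T$. The remainder in (\ref{W}) contributes only at order $1/T^2$. Denoting by $\langle\cdots\rangle$ the average over this neighborhood with weight $Ae^{-\Phi}$, we have
\beq\label{laplace}
\int dy\,AWe^{-\Phi}=A(y_*)e^{-\Phi(y_*)}\sqrt{\frac{2\pi}{\Phi''(y_*)}}\;\langle W\rangle\big[1+a_s\delta_L+\cO(a_s^2)\big]\,.
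\eeq
The constant $\delta_L$ is computed in the Appendix.

The factor $W$ needs some care. It contains the nondiagonal evolution down to $\mu_0$, and $P$ does not vanish as $T\to\infty$. Put $P_*(n)=P(n,y_*)$ and $\rho=g(y_*,y)$, so that $g(y_*,\tau)-1=\rho-\Phi'$. The composition rule (\ref{comp}) gives
\begin{align}
P(n,y)&=P_*(n+\rho)+\cO\big(|y-y_*|/T^2\big)\,,\nonumber\\
P(n-1,\tau)&=P_*(n+\rho-\Phi')+D(n)+\cO\big(|y-y_*|/T^2\big)\,,
\end{align}
where
\beq\label{D}
D(n)=\int_{y_*}^{\tau_*}dt\,k\big(n-g(y_*,t),t\big)=\cO(1/T)\,.
\eeq
The large terms cancel in $W$ at $\Phi'=0$. Both $\rho$ and $\Phi'$ are of order $T^{-1/2}$. Expanding to order $1/T$, with $P_1=P_*'(0)$ and $P_2=P_*''(0)$, we find
\begin{align}
W={}&1+D(0)-a_jC_F\left(1+\frac{\pi^2}6\right)-a_sC_F\left(2+\frac{\pi^2}{12}\right)\nonumber\\
&-P_1\Phi'-P_2\,\rho\,\Phi'+\tfrac12(P_2+P_1^2)\Phi'^2\nonumber\\
&+a_jC_F(P_2+P_1^2)+2a_sC_F(P_2-P_1^2-P_1)+\cdots\,.\label{Wexp}
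\end{align}
The omitted terms of order $T^{-3/2}$ are odd in $y-y_*$, and their average is $\cO(T^{-2})$. Integration by parts gives $\langle X\Phi'\rangle=\langle X'+XA'/A\rangle$ for a smooth function $X$, up to boundary terms suppressed by a power of $E$. To order $1/T$ this implies
\beq
\langle\Phi'\rangle=-2C_Fa_s\,,\qquad
\langle\rho\,\Phi'\rangle=4C_Fa_s\,,\qquad
\langle\Phi'^2\rangle=2C_F(2a_s-a_j)\,.
\eeq
The coefficients of $P_1$, $P_1^2$ and $P_2$ in $\langle W\rangle$ are then, in units of $C_F$,
\beq
2a_s-2a_s\,,\qquad(2a_s-a_j)+a_j-2a_s\,,\qquad-4a_s+(2a_s-a_j)+a_j+2a_s\,.
\eeq
All three vanish. The dependence on $\mu_0$ has disappeared, which checks the logarithms of $C$ and $\hat J$ against the anomalous dimensions. Only the first line of (\ref{Wexp}) survives. The corrections of order $a_s$ are collected in Table~1.

\begin{center}
\renewcommand{\arraystretch}{2}
\begin{tabular}{|l|l|}
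\hline\hline
Source & Contribution to $\delta_1$\\
\hline
Wave function & $-C_F\left(2+\pi^2/12\right)$\\
Jet function & $-rC_F\left(1+\pi^2/6\right)$\\
Nondiagonal evolution, $D(0)/a_s$ & $\displaystyle\int_0^1dx\,\frac{h(x)}{1-x}\,\frac{x-r}{\ln(x/r)}$\\
Non-Gaussian terms, $\delta_L$ & $\displaystyle\beta_0\,\frac{12c(c-r)-4+8r-r^2}{24c(2-r)}$\\[2mm]
\hline\hline
\end{tabular}
\end{center}
\begin{quote}{\bf Table 1.} The four terms whose sum is the coefficient $\delta_1$ in (\ref{main}). The last two are derived in the Appendix.\end{quote}

We can now state our main result. As $E\to\infty$ at fixed $x_\gamma$,
\beq\label{main}
R(E)=\frac{e^{-2\gamma_E}}{\nu_*}
\left[\frac{2\pi}{\Gc(\alpha_s(\nu_*))-\frac12\Gc(\alpha_s(\mu_*))}\right]^{1/2}e^{-S_*}
\left[1+\frac{\alpha_s(2E)}{4\pi}c_H+\frac{\alpha_s(\nu_*)}{4\pi}\delta_1+\cO(\alpha_s^2)\right].
\eeq
The scales $\nu_*$ and $\mu_*$ are fixed by (\ref{saddle}), $c_H$ is given in (\ref{cH}), and
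\beq
S_*=\int_{\nu_*}^{2E}\frac{d\mu}\mu\left[\Gc\min\left(\ln\frac\mu{\nu_*},\ln\frac{2E}\mu\right)+\gamma_\eta-\theta(\mu-\mu_*)\,\gamma'\right].
\eeq
The stated accuracy requires $\Gc$ \cite{MVV} and the running coupling at three loops, and $\gamma_\eta$ and $\gamma'$ at two loops.

Expanding the couplings in $1/{\cal L}$, as done in the Appendix, turns (\ref{main}) into the law (\ref{law}), with
\begin{align}
p&=\frac{1+b(1-\kappa)}2\,,\nonumber\\
{\cal N}&=\frac{e^{-2\gamma_E}}{2-r}\sqrt{\frac{2\pi r}c}\,
\exp\left[\frac{1+\kappa}2+\frac{(1-\kappa)(b-d)}2-\frac{b(1+2\kappa-\kappa^2)}{4c}\right].\label{norm}
\end{align}
Several comments are in order.

\begin{itemize}
\item No property of the wave function survives in (\ref{main}) except its normalization to the decay constant. The dimensionful factor $1/\lambda_B$ is replaced by a calculable multiple of $1/\Lambda$.

\item At fixed spectator momentum the Sudakov factor of \cite{KPY} falls like $E^{-c\ln2}$, up to logarithms. This is the size of the long-distance contribution (\ref{np}). The form factor itself falls more slowly.

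\item Power corrections to (\ref{fact}) change $R$ by terms of order $1/E$, up to logarithms. Since $\kappa<1$, they do not affect the limit.

\item The condition (\ref{saddle}) is the value of $g$ at which the solution of \cite{LN} has its pole. The pole thus signals that the starting scale of the evolution has fallen below the dominant scale $\nu_*$.

\item There are two further checks. The result (\ref{law}) depends on $d$ and on the power of $\Lambda$ through $(\Lambda e^{d/2})^{\kappa-1}$, as required by the freedom to absorb $\Gamma_1$ into the coupling. Also, $\kappa\to1$ for $\beta_0\to0$, so that $f_{V,A}\propto f_Bm_B/E^2$, as dimensional analysis suggests when the coupling supplies no scale.

\item Given the three-loop results \cite{JSWW,LTW}, the only new ingredient needed for the $\cO(\alpha_s^2)$ term in (\ref{main}) is the two-loop constant in $C$.
\end{itemize}

\subsection{Hadron-dependent terms}

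The next term of the operator product expansion (\ref{ope}) is $-\frac23\bar\Lambda s\,[1+\cO(a)]$ \cite{FLW}. Since $\bar\Lambda$ is ambiguous by terms of order $\Lambda$, it is best to compare two pseudoscalar mesons with the same quark content and mass difference $\Delta\bar\Lambda$. The leading term then cancels in the difference of their wave functions.

The extra factor $s$ changes $y$ into $2y$ in the first term of $\Phi$, and $P(n,y)$ into $P(n+1,y)$ in (\ref{W}). The saddle point moves to $g(y,\tau)=2$. By (\ref{comp}), the factor $W$ again tends to one there. The estimates of Sec.~IV\,A go through with $f(u)$ replaced by $f(u)+u$, whose minimum is
\beq
\kappa_2=c\ln(2-r^2)\,,\qquad\kappa<\kappa_2<c\ln2\,.
\eeq
In terms of the integral $I_2$ given in (\ref{Im}), we obtain
\beq\label{diff}
\Delta R=-\frac23\,e^{-4\gamma_E}\,\frac{\Delta\bar\Lambda}{\Lambda^2}\,I_2\,[1+o(1)]\,.
\eeq
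The first hadron-dependent term is therefore smaller than (\ref{law}) by $E^{-(\kappa_2-\kappa)}$, up to logarithms. It is still fixed by a local matrix element. The shape of the wave function at long distances enters only at the smaller order (\ref{np}).

\section{Application}

The same method gives the large-scale limit of the wave function itself. Its inverse moment is $1/\lambda_B(\mu)=\int ds\,\eta(s,\mu)$. Define
\beq
w(y,t')=\exp\left\{-\int_{t'}^tdt''\Big[\Gc(t'')(t''-y)+\gamma_\eta(t'')-k\big(g(t'',t)-1,t''\big)\Big]\right\}.
\eeq
By (\ref{rge}), the integral $\int dy\,e^{-y}w(y,t')\eta(y,t')$ does not depend on $t'$. Comparing $t'=t$ with $t'=t_0$ gives
\beq\label{lamint}
\frac1{\lambda_B(\mu)}=\frac{e^{-2\gamma_E}}\Lambda\int_{-\infty}^\infty dy\,e^{-y}\,w(y,t_0)\,\eta(y,t_0)\,.
\eeq
For $y\ge t_0$ we insert (\ref{etasol}), and the integrand becomes
\beq\label{lamexp}
\exp\left\{-y-\int_y^tdt'\big[\Gc(t')(t'-y)+\gamma_\eta(t')\big]\right\}e^{P(-1,t)-P(0,y)}\,\big[1+\cO(a(y))\big]\,.
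\eeq
The cusp part of the exponent, together with $-y$, has its maximum at $g(y,t)=1$, that is at $y=rt+\cO(\ln t)$. The curvature there is $\Gc(y)$, and the factor containing $P$ tends to one by (\ref{comp}). The regions $y<t_0$ and $y>t$ contribute at most $e^{-ct+\cO(\ln^2t)}$ and $\cO(e^{-t})$. Both are negligible compared with the result of the saddle point, which is
\beq\label{lambda}
\frac1{\lambda_B(\mu)}=\frac{{\cal N}_\lambda}\Lambda\left(\frac\mu\Lambda\right)^{-\kappa_\lambda}\left(\ln\frac{\mu^2}{\Lambda^2}\right)^{p_\lambda}[1+o(1)]\,.
\eeq
The constants follow from the Appendix:
\beq
\kappa_\lambda=c(1-r)\,,\quad p_\lambda=\frac{1+b(1-\kappa_\lambda)}2\,,\quad
{\cal N}_\lambda=e^{-2\gamma_E}\sqrt{\frac{\pi r}c}\,\exp\left[\frac12+\frac{(1-\kappa_\lambda)(b-d)}2-\frac b{4c}\right].
\eeq

The shape is obtained from the identity
\beq
\int_0^\infty\frac{d\omega}\omega\,\omega^n\phi_+(\omega,\mu)=\frac{\Gamma(1+n)}{\Gamma(1-n)}\int_0^\infty ds\,s^{-n}\eta(s,\mu)\,.
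\eeq
Take $n$ imaginary and of order $t^{-1/2}$. This inserts $\Lambda^ne^{ny}$ into (\ref{lamint}) and changes all other factors by $1+\cO(t^{-1/2})$. The Gaussian integral over $y$ then gives, for every real $\theta$,
\beq\label{shape}
\lim_{\mu\to\infty}\lambda_B(\mu)\int_0^\infty\frac{d\omega}\omega\,\phi_+(\omega,\mu)
\exp\left[i\theta\,\frac{\ln(\omega/\Lambda)-rt}{\sqrt{rt/c}}\right]=e^{-\theta^2/2}\,.
\eeq
There is no limiting shape at fixed $\omega$, as noted in \cite{FLW}. In the sense of (\ref{shape}), however, the wave function does become universal. It is a Gaussian in $\ln(\omega/\Lambda)$, with mean $rt$ and variance $rt/c$.

We turn to the photon spectrum. With $x=2E/m_B$, the rate formula of \cite{KPY} and (\ref{fact}) give
\beq
\frac{d\Gamma}{dx}=\frac{\alpha G_F^2|V_{ub}|^2}{48\pi^2}\,Q_u^2f_B^2m_B^5\,x(1-x)\,R^2(E)\,.
\eeq
Dividing by the purely leptonic rate removes $f_B$ and $V_{ub}$. For $m_B\to\infty$ at fixed $x$, Eq.~(\ref{law}) then predicts
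\beq\label{spectrum}
\frac1{\Gamma(B\to\mu\nu)}\frac{d\Gamma}{dx}\simeq\frac{\alpha Q_u^2{\cal N}^2}{6\pi}\,\frac{m_B^2}{m_\mu^2}
\left(\frac{m_B}\Lambda\right)^{2-2\kappa}\left(\ln\frac{m_B^2}{\Lambda^2}\right)^{2p}x^{1-2\kappa}(1-x)\,.
\eeq
The symmetric tree-level shape $x(1-x)$ is replaced by one which peaks at $x=(1-2\kappa)/(2-2\kappa)$.

For $n_f=4$ one has $c=8/25$, $r=0.04394$, $b=0.7392$ and $d=0.9623$. The resulting constants are listed in Table~2, and the peak of (\ref{spectrum}) is at $x=0.36$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$\kappa$ & $p$ & ${\cal N}$ & $u_*$ & $\kappa_2$ & $c\ln2$ & $\kappa_\lambda$ & $p_\lambda$ & ${\cal N}_\lambda$\\
\hline\hline
0.2147 & 0.790 & 0.113 & 0.0225 & 0.2215 & 0.2218 & 0.3059 & 0.757 & 0.177\\
\hline
\end{tabular}
\end{center}
\begin{quote}{\bf Table 2.} Exponents and normalization constants for four light flavors.\end{quote}

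These numbers also show the limitation of the result. In leading logarithmic approximation $\nu_*=\Lambda(2E/\Lambda)^{0.0225}$, which exceeds $3\Lambda$ only when $\ln(2E/\Lambda)$ is about 50. The hadron-dependent term (\ref{diff}) is suppressed only by $E^{-0.0068}$. At the physical $b$ quark mass the long-distance region therefore dominates, in agreement with \cite{FLW}. Eqs.~(\ref{main}), (\ref{lambda}) and (\ref{spectrum}) describe the heavy quark limit of QCD. They should not be used to estimate $\lambda_B$ at hadronic scales or to extract $|V_{ub}|$.

\section{Conclusions}

We have evaluated the leading-power factorization formula for $B\to\gamma\ell\nu$ in the limit of large photon energy. The convolution with the wave function, which is left as an input in the calculations from one to three loops, can be carried out in this limit. The result (\ref{main}) expresses the form factors through $f_Bm_B$ and the running coupling, with a relative error of order $\alpha_s^2$.

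This is the heavy meson counterpart of the asymptotic limit of the $\gamma^*\gamma\pi$ form factor \cite{BL}. In both cases the matrix element of a local current is the only hadronic input that survives, but the mechanisms differ. For the pion, one eigenfunction of the evolution kernel outlives the others by powers of a logarithm. For the $B$ meson, the Sudakov factor selects a narrow band of a continuous spectrum, and this band moves to short distances as the energy grows. The scaling law acquires the non-integer exponent (\ref{kappa}), and the hadron-dependent terms are suppressed by small powers of the energy.

The same saddle point fixes the large-scale behavior of $\lambda_B(\mu)$ and of the wave function. Hard spectator scattering in other exclusive $B$ decays involves the same wave function, and it would be interesting to determine its asymptotic behavior in this way.

\appendix
\section{Saddle point integrals}

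The first correction in Laplace's formula (\ref{laplace}) is
\beq\label{A1}
a_s\delta_L=\frac{A''}{2A\Phi_2}-\frac{A'\Phi_3}{2A\Phi_2^2}-\frac{\Phi_4}{8\Phi_2^2}+\frac{5\Phi_3^2}{24\Phi_2^3}\,,
\eeq
where $\Phi_m$ is the $m$th derivative at $y_*$. Put $\epsilon=2\beta_0a_s$ and $q=r/2$. Using $da/dt=-2\beta_0a^2+\cdots$ and $a_j\simeq ra_s$, we have to leading order
\begin{gather}
\Phi_2=c\epsilon(1-q)\,,\qquad\Phi_3=-c\epsilon^2(1-q^2)\,,\qquad\Phi_4=2c\epsilon^3(1-q^3)\,,\nonumber\\
\frac{A'}A=-\frac{c\epsilon}2\,,\qquad\frac{A''}A=\frac{c(c+2)\epsilon^2}4\,.
\end{gather}
The four terms of (\ref{A1}) are then
\beq
a_s\delta_L=\frac\epsilon{1-q}\left[\frac{c+2}8-\frac{1+q}4-\frac{1+q+q^2}{4c}+\frac{5(1+q)^2}{24c}\right],
\eeq
which is the last entry of Table~1.

In the integral (\ref{D}) we change the variable to $g=g(y_*,t)$, which runs from 0 to 1. To leading order $dt=dg/(4C_Fa)$ and $a=a_sr^g$. With (\ref{kernel}),
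\beq
D(0)=a_s\int_0^1dx\,\frac{h(x)}{1-x}\int_0^1dg\,x^{1-g}r^g
=a_s\int_0^1dx\,\frac{h(x)}{1-x}\,\frac{x-r}{\ln(x/r)}\,,
\eeq
up to terms of order $a_s^2$.

Next we need the explicit energy dependence of
\beq
I_m=\int_{t_0}^\infty dy\,A(y)\,e^{-\Phi(y)-(m-1)y}\,,\qquad m=1,2\,.
\eeq
The leading exponent is $-T[f(u)+(m-1)u]$. With $r_m=r^m$ and $w_m=2-r_m$, it is stationary at $y=r_mT/w_m$, $\tau=T/w_m$, where it equals $-\kappa_mT$ with $\kappa_m=c\ln w_m$. Note that $\kappa_1=\kappa$. At this point $f''=cw_m^2/(2r_m)$, so the Gaussian integral is $\sqrt{2\pi r_m{\cal L}/c}\,/w_m$. The amplitude is $A\simeq(T/y)^{c/2}=e^{(m+\kappa_m)/2}$.

The term $G_1$ of (\ref{Gexp}) has a $u$-derivative of order $\ln T$. Evaluating it at the unshifted saddle point therefore causes an error $\cO(\ln^2T/T)$. Using $c\ln r_m=-m$ we find
\beq
G_1(T)-2G_1(\tau)+G_1(y)=-\frac{m-\kappa_m}2\,(b-d+b\ln{\cal L})+\frac b{4c}\,(m^2+2m\kappa_m-\kappa_m^2)\,.
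\eeq
Collecting these factors gives, with relative error $\cO(\ln^2{\cal L}/{\cal L})$,
\begin{align}
I_m={}&\frac1{2-r^m}\sqrt{\frac{2\pi r^m}c}\;{\cal L}^{[1+b(m-\kappa_m)]/2}\,e^{-\kappa_mT}\nonumber\\
&\times\exp\left[\frac{m+\kappa_m}2+\frac{(m-\kappa_m)(b-d)}2-\frac{b(m^2+2m\kappa_m-\kappa_m^2)}{4c}\right].\label{Im}
\end{align}
Since $H_0\langle W\rangle=1+\cO(1/T)$, we have $R\simeq e^{-2\gamma_E}I_1/\Lambda$. This proves (\ref{law}) with the constants (\ref{norm}).

Finally, the cusp integral in (\ref{lamexp}) equals $G'(t)(t-y)-G(t)+G(y)$. At $y=rt$, Eq.~(\ref{Gexp}) gives
\beq
y+G'(t)(t-y)-G(t)+G(y)=\kappa_\lambda t-\frac{1-\kappa_\lambda}2\,(b-d+b\ln2t)+\frac b{4c}+o(1)\,.
\eeq
The term $\gamma_\eta$ supplies the factor $(t/y)^{c/2}=e^{1/2}$, and the Gaussian integral is $\sqrt{2\pi rt/c}$. Their product with the exponential yields (\ref{lambda}).

\end{document}
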